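\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dH}{\dim_{\mathcal H}}
\newcommand{\dP}{\dim_{\mathcal P}}
\newcommand{\eps}{\varepsilon}

\title[Divergence points on a self-affine repeller]{Packing and Hausdorff dimensions of divergence points on a self-affine repeller}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the packing and Hausdorff dimensions of the set of points of a self-affine Sierpi\'nski sponge whose empirical measures, or Birkhoff averages, have an arbitrary prescribed set of accumulation points. Reeve stated a formula for the packing dimension when this set is convex, and asked for the Hausdorff dimension. We show that his formula, although valid for level sets, must be corrected for general convex sets. We remove the convexity assumption and answer his question. The results follow from a variational principle for every set defined by the asymptotic behaviour of empirical measures. This principle also holds on Lalley--Gatzouras and Bara\'nski sponges, on their $C^1$ analogues, and on subsystems with specification.
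\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $\Lambda$ be a repeller of an expanding map $f$, and write $\M(\Lambda,f)$ for the set of invariant Borel probability measures. For $x\in\Lambda$ let $\V(x)$ be the set of weak$*$ accumulation points of $\frac1n\sum_{r<n}\delta_{f^rx}$. It is a \emph{continuum} in $\M(\Lambda,f)$, that is, a non-empty compact connected set. For $A\subseteq\M(\Lambda,f)$ put
\[
X(A):=\{x\in\Lambda:\V(x)=A\},\qquad Y(A):=\{x\in\Lambda:\V(x)\subseteq A\}.
\]
Given a continuous $\varphi:\Lambda\to\R^N$, let $A(\varphi):=\{\int\varphi\,d\mu:\mu\in\M(\Lambda,f)\}$. For a continuum $C\subseteq A(\varphi)$ let $E_\varphi(C)$ consist of the points whose Birkhoff averages have $C$ as their set of accumulation points. The sets $E_\varphi(\alpha):=E_\varphi(\{\alpha\})$ are the usual level sets. Our aim is to find the Hausdorff dimension $\dH$ and the packing dimension $\dP$ of all these sets.

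For mixing conformal repellers the answer is classical. If $D(\mu)$ is the ratio of entropy to Lyapunov exponent and $A$ is a continuum, then
\begin{equation}\label{conformal}
\dH X(A)=\inf_{\mu\in A}D(\mu),\qquad \dP X(A)=\sup_{\mu\in A}D(\mu).
\end{equation}
Results of this form are due to Colebrook \cite{Co}, Cajar \cite{Ca}, Olsen \cite{Ol1,Ol2}, and Baek, Olsen and Snigireva \cite{BOS}. See \cite{PS,HTZ} for their entropy counterparts. We study the basic non-conformal examples \cite{KP}.

\begin{defn}\label{sponge}
Let $a_1>\dots>a_d\ge2$ be integers, let $f(x)=(a_kx_k)_{k=1}^d$ on $\T^d$, and let $\emptyset\ne\D\subseteq\prod_k\{0,\dots,a_k-1\}$. The associated \emph{Sierpi\'nski sponge} is
\[
\Lambda:=\Big\{\Big(\sum_{n\ge1}\omega_{n,k}a_k^{-n}\Big)_{k=1}^d:\ \omega\in\D^\N\Big\}\subseteq\T^d.
\]
When $d=2$ we call $\Lambda$ a \emph{carpet} and put $\theta:=\log a_2/\log a_1$.
\end{defn}

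For the rest of this section $\Lambda$ is a Sierpi\'nski sponge. Let $h^k(\mu)$ be the entropy of the projection of $\mu$ to the coordinates $k,\dots,d$, and let $h^{d+1}:=0$. Put $t_0:=0$, $t_k:=1/\log a_k$, and
\begin{gather*}
D_k:=t_k(h^k-h^{k+1}),\qquad D:=\sum_{k=1}^dD_k=\sum_{k=1}^d(t_k-t_{k-1})h^k,\\
H^k(\alpha):=\max\Big\{h^k(\mu):\mu\in\M(\Lambda,f),\ \int\varphi\,d\mu=\alpha\Big\}.
\end{gather*}
The Hausdorff dimension of the level sets was found in \cite{BM,BF}, and their packing dimension in \cite{Re1}.

\begin{theorem}[Barral, Feng; Reeve]\label{known}
For every $\alpha\in A(\varphi)$,
\begin{align*}
\dH E_\varphi(\alpha)&=\max\Big\{D(\mu):\int\varphi\,d\mu=\alpha\Big\},\\
\dP E_\varphi(\alpha)&=\sum_{k=1}^d(t_k-t_{k-1})H^k(\alpha).
\end{align*}
\end{theorem}

The first formula was extended to Lalley--Gatzouras carpets in \cite{Re2}. Reeve derives the second from a more general statement \cite[Theorem 6]{Re1}: for closed convex $A$, both $X(A)$ and $Y(A)$ have packing dimension
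\[
\Delta(A):=\sum_{k=1}^d(t_k-t_{k-1})\sup_{\mu\in A}h^k(\mu).
\]
In \cite[Section 7]{Re1} he asks for $\dH E_\varphi(C)$ when $C$ is convex.

The general statement is not correct as it stands, and neither is its consequence \cite[Theorem 8]{Re1} for $E_\varphi(C)$; see Example \ref{ex1}. The proof of \cite[Lemma 4.3]{Re1} needs the average over a time interval $[sn,tn]$ to be near $A$ whenever the averages over $[0,sn]$ and $[0,tn]$ are. The first average is an affine combination of the other two, but not a convex combination. This does not affect level sets, so Theorem \ref{known} stands.

In general the dimensions depend on how fast empirical measures can move within $A$. The next definition describes the possible motions.

\begin{defn}
A family $\gamma=(\gamma(t))_{t>0}$ of probability measures is an \emph{admissible curve} if $s\gamma(s)\le t\gamma(t)$, as measures, whenever $s\le t$. We write $\K(A)$ for the set of admissible curves with values in $A$. For $T>0$ we put $(R_T\gamma)(t):=\gamma(Tt)$.
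\end{defn}

On $\K:=\K(\M(\Lambda,f))$ define
\begin{equation}\label{F}
F(\gamma):=\sum_{k=1}^dD_k(\gamma(t_k)).
\end{equation}

\begin{theorem}\label{packing}
For every non-empty $A\subseteq\M(\Lambda,f)$,
\[
\dP Y(A)=\sup_{\gamma\in\K(A)}F(\gamma).
\]
If $A$ is a continuum, then $\dP X(A)=\dP Y(A)$. If $A$ is convex, then
\begin{equation}\label{convexP}
\dP Y(A)=\sup\Big\{\sum_{k=1}^dD_k(\mu_k):\ \mu_k\in A,\ \frac{\mu_1}{\log a_1}\le\dots\le\frac{\mu_d}{\log a_d}\Big\}.
\end{equation}
This is at least $\Delta(A)$, and equals $\Delta(A)$ when $A$ is the intersection of $\M(\Lambda,f)$ with an affine subspace.
\end{theorem}

\begin{corollary}\label{birkhoff}
For every continuum $C\subseteq A(\varphi)$,
\[
\dP E_\varphi(C)=\sup_z\sum_{k=1}^d\int_{t_{k-1}}^{t_k}H^k(z'(t))\,dt,
\]
where $z:[0,t_d]\to\R^N$ runs over the Lipschitz maps with $z(t)\in tC$ for all $t$ and $z'(t)\in A(\varphi)$ for almost all $t$. If $C$ is convex, this is the maximum of $\sum_k(t_k-t_{k-1})H^k(\alpha_k)$ over all $\alpha_1,\dots,\alpha_d\in A(\varphi)$ such that $\sum_{l\le k}(t_l-t_{l-1})\alpha_l\in t_kC$ for each $k$.
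\end{corollary}

We turn to Hausdorff dimension. Under pointwise weak$*$ convergence the admissible curves form a compact space, metrised by the metric $\rho$ of Section \ref{symbolic}. Let $L\subseteq\K$ be non-empty, compact, and invariant under every $R_T$. We call $L$ \emph{chain transitive} if for all $\gamma,\gamma'\in L$ and $\eps>0$ there are $n\ge1$, curves $\gamma=\gamma_0,\dots,\gamma_n=\gamma'$ in $L$, and numbers $T_j\ge1/\eps$ with $\rho(R_{T_j}\gamma_j,\gamma_{j+1})<\eps$ for $0\le j<n$.

To treat $X(A)$ and $E_\varphi(C)$ together, let $\Xi$ be either the identity on $\M(\Lambda,f)$ or the map $\mu\mapsto\int\varphi\,d\mu$, and put $E_\Xi(C):=\{x:\Xi(\V(x))=C\}$. This is $X(C)$ in the first case and $E_\varphi(C)$ in the second. The following theorem answers Reeve's question.

\begin{theorem}\label{hausdorff}
Let $C\subseteq\Xi(\M(\Lambda,f))$ be a continuum.
\begin{enumerate}
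\item[(i)] We have $\dH E_\Xi(C)=\sup_L\inf_{\gamma\in L}F(\gamma)$, where $L$ runs over the chain transitive sets with $\{\Xi(\gamma(1)):\gamma\in L\}=C$.
\item[(ii)] If $C$ is convex, then $\dH E_\Xi(C)=\inf_{\alpha\in C}G_C(\alpha)$, where
\[
G_C(\alpha):=\sup\Big\{\inf_{T>0}F(R_T\gamma):\ \gamma\in\K(\Xi^{-1}C),\ \Xi(\gamma(1))=\alpha\Big\}.
\]
\item[(iii)] If $C$ is convex and $d=2$, then
\[
G_C(\alpha)=\sup_{(\mu_n)}\ \inf_{n\in\Z}\big(D_1(\mu_{n-1})+D_2(\mu_n)\big),
\]
where $(\mu_n)_{n\in\Z}$ runs over the sequences in $\Xi^{-1}C$ with $\Xi(\mu_0)=\alpha$ and $\theta\mu_{n-1}\le\mu_n$ for all $n$.
\end{enumerate}
\end{theorem}

The conformal formulas \eqref{conformal} survive when $A$ consists of ergodic measures (Corollary \ref{rigid}). The first of them already fails for segments, where Example \ref{ex3} gives the dimension in closed form. For a large class of real potentials, $\dH E_\varphi(C)$ exceeds $\inf_{\alpha\in C}\dH E_\varphi(\alpha)$ for every non-degenerate interval $C$ whose endpoints avoid a finite set (Proposition \ref{typical}).

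Both theorems come from a single variational principle. Each $x$ defines an admissible curve
\begin{equation}\label{empirical}
\gamma_x(t):=\frac1t\int_0^t\delta_{f^{\lfloor u\rfloor}x}\,du.
\end{equation}
Let $L(x)$ be the set of accumulation points of $R_T\gamma_x$ as $T\to\infty$. Write $x\sim y$ if $\gamma_x(t)-\gamma_y(t)\to0$ weak$*$ as $t\to\infty$.

\begin{theorem}\label{principle}
If $E\subseteq\Lambda$ is any non-empty union of $\sim$-classes, then
\[
\dH E=\sup_{x\in E}\ \inf_{\gamma\in L(x)}F(\gamma),\qquad
\dP E=\sup_{x\in E}\ \max_{\gamma\in L(x)}F(\gamma).
\]
\end{theorem}

We prove this for a much larger class of sponges, with non-constant Lyapunov exponents (Theorems \ref{symbprinciple} and \ref{general}).

The functional $F$ is modelled on the formula of Das and Simmons \cite{DS} for the dimension of inhomogeneous Bernoulli measures. Barral and Brunet \cite{BB} used such measures, together with localised digit frequencies, to obtain variational principles for the whole sponge. Frequencies at times in geometric progression appear in the work of Jordan and Rams \cite{JR}. Our lower bound, like that of \cite{Re1}, concatenates block Bernoulli measures. The upper bound adapts Bowen's counting argument \cite{Bo1}, and the sup--inf form of Theorem \ref{principle} goes back to \cite{Ca}.

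Section \ref{symbolic} gives the symbolic form of Theorem \ref{principle}. Its lower and upper bounds are proved in Sections \ref{lower} and \ref{upper}. Section \ref{limits} identifies the possible sets $L(x)$ and deduces the other results above. Section \ref{examples} contains examples, and Section \ref{last} records the results for general sponges.

\section{Symbolic dynamics}\label{symbolic}

\subsection*{Curves}
Let $f$ be a continuous map of a compact metric space $Z$. Fix a dense sequence $(\varphi_l)$ in the unit ball of $C(Z)$ and put $\|\mu\|:=\sum_{l\ge1}2^{-l}|\int\varphi_l\,d\mu|$. For an admissible curve $\gamma$ on $Z$ write
\[
\gamma[0,t]:=t\gamma(t),\qquad \gamma[s,t]:=t\gamma(t)-s\gamma(s).
\]
Thus $\gamma[s,t]$ is a positive measure of mass $t-s$, and consequently
\begin{equation}\label{lip}
\|\gamma(t)-\gamma(s)\|\le2(1-s/t)\qquad(s\le t).
\end{equation}
Put $\rho(\gamma,\gamma'):=\sup_{t>0}te^{-t}\|\gamma(t)-\gamma'(t)\|$. By the Arzel\`a--Ascoli theorem, the space $\K^*$ of all admissible curves is compact for $\rho$. The maps $R_{e^s}$, $s\in\R$, form a continuous flow on it. The set $\K$ of curves of invariant measures is closed and convex.

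Define $\gamma_x$, $L(x)$ and $\sim$ as in \eqref{empirical}. Then $L(x)$ is a non-empty compact invariant subset of $\K$, it depends only on the $\sim$-class of $x$, and
\begin{equation}\label{V}
\V(x)=\{\gamma(t):\gamma\in L(x)\}\quad\text{for every }t>0.
\end{equation}
By \eqref{lip}, integer values of $T$ suffice in the definition of $L(x)$.

\subsection*{Sponges}
Let $\D$ be a finite alphabet. For $b\in\D$ and $1\le i\le d$, let $S_{b,i}:[0,1]\to[0,1]$ be a $C^1$ map with $0<|S'_{b,i}|<1$. For a word $w=w_1\cdots w_n$, possibly empty, put $J_i(w):=S_{w_1,i}\circ\dots\circ S_{w_n,i}([0,1])$. For $\omega\in\D^\N$, let $\Pi\omega$ be the point whose $i$th coordinate lies in $J_i(\omega|n)$ for all $n$. For $I\subseteq\{1,\dots,d\}$ put $\eta_I(b):=(S_{b,i})_{i\in I}$. We apply $\eta_I$ to words letter by letter.

\begin{defn}\label{good}
The system is \emph{good} if the following holds for every set of the form $I=\{i:|J_i(w)|>r\}$, where $w$ is a word and $0<r<1$. If $\eta_I(b)\ne\eta_I(b')$, then $S_{b,i}((0,1))\cap S_{b',i}((0,1))=\emptyset$ for some $i\in I$.
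\end{defn}

The good self-affine sponges of \cite{DS} satisfy this condition. They include the Sierpi\'nski, Lalley--Gatzouras and Bara\'nski sponges in every dimension.

Fix a good system and a non-empty subshift $\Sigma\subseteq\D^\N$, with shift map $\sigma$. We assume \emph{specification}: there is $\kappa\ge0$ such that for any words $u,v$ of $\Sigma$, some word $uwv$ with $|w|=\kappa$ is a word of $\Sigma$. By first extending $u$ we can obtain any longer gap as well. The full shift and all mixing subshifts of finite type have this property.

For a probability measure $\mu$ on $\Sigma$, let $h_{I,m}(\mu)$ be $1/m$ times the Shannon entropy of the random word $\eta_I(\omega|m)$. For invariant $\mu$, let $h_I(\mu):=\inf_mh_{I,m}(\mu)$; this is the entropy of the factor defined by $\eta_I$. Extend these functions to finite positive measures by homogeneity of degree one. Then $h_{I,m}$ is continuous, $0\le h_{I,m}(\mu)\le\mu(\Sigma)\log\#\D$, and $h_I$ is upper semicontinuous. Since entropy is affine \cite[Theorem 8.1]{Wa}, $h_I$ is additive.

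The functions $\chi_i(\omega):=-\log|S'_{\omega_1,i}((\Pi\sigma\omega)_i)|$ are continuous and positive. For an admissible curve $\gamma$ on $\Sigma$, define $t_i(\gamma)$ by
\[
\int\chi_i\,d\gamma[0,t_i(\gamma)]=1.
\]
Each $t_i$ is continuous on $\K^*$. Choose an ordering $i_1,\dots,i_d$ of the coordinates for which $\tau_k:=t_{i_k}(\gamma)$ is non-decreasing in $k$. Put $\tau_0:=0$ and $I_k:=\{i_k,\dots,i_d\}$. For $\gamma\in\K$ define
\begin{equation}\label{Fgen}
F(\gamma):=\sum_{k=1}^dh_{I_k}\big(\gamma[\tau_{k-1},\tau_k]\big).
\end{equation}
Terms with $\tau_{k-1}=\tau_k$ vanish, so the choice of ordering does not matter. Any convergent sequence of curves has a subsequence with a common ordering, which is also valid for the limit. Hence $F$ is upper semicontinuous.

\begin{theorem}\label{symbprinciple}
If $E\subseteq\Sigma$ is a non-empty union of $\sim$-classes, then
\[
\dH\Pi E=\sup_{\omega\in E}\ \inf_{L(\omega)}F,\qquad
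\dP\Pi E=\sup_{\omega\in E}\ \max_{L(\omega)}F.
\]
\end{theorem}

This implies Theorem \ref{principle}. Take $\Sigma=\D^\N$ and $S_{b,i}(y)=(b_i+y)/a_i$, and regard $\Pi$ as a factor map onto $\Lambda\subseteq\T^d$. Then $\tau_k=t_k$ and $I_k=\{k,\dots,d\}$. The codings of $\Lambda$ and of its projections are finite-to-one, so $h_{I_k}(\mu)=h^k(\Pi_*\mu)$. Summation by parts shows that \eqref{F} can be written as
\begin{equation}\label{Finc}
F(\gamma)=\sum_{k=1}^dh^k\big(\gamma[t_{k-1},t_k]\big).
\end{equation}
Thus $F(\Pi_*\gamma)=F(\gamma)$. Finally, $L(\Pi\omega)=\Pi_*L(\omega)$, and the preimage of a union of $\sim$-classes is again such a union. Note also from \eqref{Finc} that on a Sierpi\'nski sponge $F$ is affine and upper semicontinuous.

\subsection*{Approximate cubes}
For $T\in\N$, let $n_i(\omega,T)$ be the least $n$ with $|J_i(\omega|n)|\le e^{-T}$. The mean value theorem and the uniform continuity of $\log|S'_{b,i}|$ give $-\log|J_i(\omega|n)|=\sum_{r<n}\chi_i(\sigma^r\omega)+o(n)$, uniformly in $\omega$. Hence, again uniformly,
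\begin{equation}\label{stop}
n_i(\omega,T)=Tt_i(R_T\gamma_\omega)+o(T),\qquad |J_i(\omega|n_i(\omega,T))|=e^{-T+o(T)}.
\end{equation}
The \emph{approximate cube} of level $T$ around $\omega$ is
\[
Q_T(\omega):=\{\xi\in\Sigma:\ S_{\xi_j,i}=S_{\omega_j,i}\text{ for all $i$ and all }j\le n_i(\omega,T)\}.
\]
These cubes form a finite partition of $\Sigma$. The image of $Q_T(\omega)$ under $\Pi$ lies in the box $\prod_iJ_i(\omega|n_i(\omega,T))$, whose diameter is at most $\sqrt d\,e^{-T}$.

\begin{lemma}\label{balls}
Let $\W$ be a Borel probability measure on $\Sigma$. For $\W$-almost every $\xi$,
\[
\Pi_*\W\big(B(\Pi\xi,e^{-T})\big)\le e^{o(T)}\W(Q_T(\xi))\qquad(T\to\infty).
\]
\end{lemma}

\begin{proof}
We first show that the boxes of distinct cubes $Q_T(\omega)$ and $Q_T(\xi)$ have disjoint interiors. Let $j$ be least such that $S_{\xi_j,i}\ne S_{\omega_j,i}$ for some $i$ with $j\le n_i(\omega,T)$. Apply Definition \ref{good} to
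\[
I=\{i:j\le n_i(\omega,T)\}=\{i:|J_i(\omega|(j-1))|>e^{-T}\}.
\]
It gives $i\in I$ for which $J_i(\omega_j)$ and $J_i(\xi_j)$ have disjoint interiors. In this coordinate the first $j-1$ maps of $\omega$ and $\xi$ agree. Thus $j\le n_i(\xi,T)$ as well, and $J_i(\omega|j)$ and $J_i(\xi|j)$ have disjoint interiors. The claim follows.

Call two cubes neighbours if their boxes are at distance at most $e^{-T}$. By \eqref{stop} and a comparison of volumes, each cube has at most $K_T=e^{o(T)}$ neighbours. Let $Q^+$ be the union of the neighbours of $Q$. The cubes with $\W(Q^+)>T^2K_T\W(Q)$ have total measure at most
\[
(T^2K_T)^{-1}\sum_Q\W(Q^+)\le T^{-2}.
\]
Since $\Pi^{-1}B(\Pi\xi,e^{-T})\subseteq Q_T(\xi)^+$, the Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Proof of the lower bound}\label{lower}

Given $\omega$, we shall cut time into windows and fill each window with independent words, drawn from the words that $\omega$ shows in that window. We first describe this construction for general distributions, since it is needed again in Section \ref{limits}.

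Let $0=N_0<N_1<\cdots$ be integers and put $\ell_j:=N_j-N_{j-1}$. Let $m_j\in\N$, and let $\nu_j$ be probability measures on $\Sigma$. Assume that $\ell_j\ge m_j+\kappa$ for all $j$, that $m_j^2\le N_{j-1}$ for large $j$, and that
\begin{equation}\label{windows}
m_j\to\infty,\qquad \frac{m_j}{\ell_j}\to0,\qquad \frac{\ell_j}{N_j}\to0,\qquad
\Big\|\frac1{m_j}\sum_{r<m_j}\sigma^r_*\nu_j-\nu_j\Big\|\to0.
\end{equation}
Define $\beta\in\K^*$ by $\beta[s,t]=(t-s)\nu_j$ for $N_{j-1}\le s\le t\le N_j$. Put $g_I(u):=h_{I,m_j}(\nu_j)$ for $u$ in the \emph{window} $(N_{j-1},N_j]$.

\begin{lemma}\label{sampling}
There is a probability measure $\W$ on $\Sigma$ such that $\W$-almost every $\xi$ has the following properties.
\begin{enumerate}
\item[(i)] $\|\gamma_\xi(t)-\beta(t)\|\to0$ as $t\to\infty$.
\item[(ii)] If $\zeta_T\in\K$, $T\in\N$, satisfy $\rho(R_T\beta,\zeta_T)\to0$, then
\[
-\log\W(Q_T(\xi))\ge\sum_{k=1}^d\int_{T\tau_{k-1}}^{T\tau_k}g_{I_k}(u)\,du-o(T),
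\]
where $\tau_k$ and $I_k$ are those associated with $\zeta_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from the left end of the $j$th window, mark $\lfloor\ell_j/(m_j+\kappa)\rfloor$ blocks of $m_j$ positions, each followed by $\kappa$ unmarked positions. Fill all blocks independently, using in the $j$th window the distribution of $\omega|m_j$ under $\nu_j$. Then fill the gaps from left to right by specification, following a fixed rule. This produces a random $\xi\in\Sigma$. Let $\W$ be its law. By \eqref{windows}, the number of blocks and the number of unmarked positions in $[1,n]$ are both $o(n)$.

For a block $B$, let $m_B$ be its length, $e_B$ its last position, and $\xi_B$ the word in it. We have $m_B\le e_B^{1/2}$ for all but finitely many $B$, and $\sum_Bm_Be_B^{-3/2}\le\sum_nn^{-3/2}$. Hence $\sum_Bm_B^2/e_B^2<\infty$. If $X_B$ is a function of $\xi_B$ with variance $O(m_B^2)$, Kolmogorov's strong law therefore gives
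\begin{equation}\label{lln}
\sum_{e_B\le n}(X_B-\mathbb EX_B)=o(n)\quad\text{almost surely}.
\end{equation}

Let $\psi$ be the indicator function of a cylinder $[w]$, and let $X_B$ count the occurrences of $w$ in $\xi_B$. For $B$ in the $j$th window, \eqref{windows} gives $\mathbb EX_B=m_j\int\psi\,d\nu_j+o(m_j)$. Thus $\sum_{r<n}\psi(\sigma^r\xi)=\int\psi\,d\beta[0,n]+o(n)$ almost surely. There are countably many cylinders, so (i) follows.

Next let $Y_{B,I}(\xi):=-\log\W\{\xi':\eta_I(\xi'_B)=\eta_I(\xi_B)\}$. For $B$ in the $j$th window its mean is $m_jh_{I,m_j}(\nu_j)$. Its variance is $O(m_B^2)$, because $\W\{Y_{B,I}>m_B\log\#\D+y\}\le e^{-y}$. By \eqref{lln}, almost surely, for every $I$,
\begin{equation}\label{info}
\sum_{e_B\le n}Y_{B,I}(\xi)=\int_0^ng_I(u)\,du+o(n).
\end{equation}

Fix $\xi$ satisfying (i) and \eqref{info}, and let $\eps>0$. By (i), $\rho(R_T\gamma_\xi,\zeta_T)\to0$. By \eqref{stop} and the uniform continuity of $t_i$, for large $T$ we have $n_i(\xi,T)\ge T(\tau_k-\eps)$ whenever $i\in I_k$. So every $\xi'\in Q_T(\xi)$ satisfies $\eta_{I_k}(\xi'_B)=\eta_{I_k}(\xi_B)$ whenever $e_B\le T(\tau_k-\eps)$. Since the blocks are independent,
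\[
-\log\W(Q_T(\xi))\ge\sum_{k=1}^d\ \sum_{T(\tau_{k-1}-\eps)<e_B\le T(\tau_k-\eps)}Y_{B,I_k}(\xi).
\]
Now apply \eqref{info}. The $\tau_k$ and the $g_I$ are uniformly bounded and $\eps$ is arbitrary, so (ii) follows.
\end{proof}

\begin{prop}\label{class}
Let $\omega\in\Sigma$ and $E_\omega:=\{\xi:\xi\sim\omega\}$. Then $\dH\Pi E_\omega\ge\inf_{L(\omega)}F$ and $\dP\Pi E_\omega\ge\max_{L(\omega)}F$.
\end{prop}

\begin{proof}
Let $L:=L(\omega)$, and let $\gamma^*$ maximise $F$ on $L$. Let $c\ge2$ be an upper bound for all the functions $t_i$. Entropy is only semicontinuous, so the windows must be refined slowly compared with the approach of $R_T\gamma_\omega$ to $L$.

By uniform continuity, for each $q\in\N$ there is $\delta_q\in(0,1/q)$ such that $\rho(\gamma,\gamma')<\delta_q$ implies
\begin{equation}\label{modulus}
|h_{I,m}(\gamma[s,t])-h_{I,m}(\gamma'[s,t])|<q^{-3}
\end{equation}
for all $I$, all $m\le q+1$ and all $0\le s\le t\le c$. Choose integers $M_q$ inductively so that:
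\begin{itemize}
\item $M_q\ge(\kappa+1)q^3$ and $M_{q+1}\ge cM_q$;
\item $\rho(R_T\gamma_\omega,L)<\delta_q$ for all $T\ge M_q$;
\item $\rho(R_T\gamma_\omega,\gamma^*)<\delta_q$ for some integer $T\in[M_q,M_{q+1})$.
\end{itemize}
For each integer $T\in[M_q,M_{q+1})$ pick $\zeta_T\in L$ with $\rho(R_T\gamma_\omega,\zeta_T)<\delta_q$, taking $\zeta_T=\gamma^*$ whenever possible.

Put $N_1:=M_1$ and $m_1:=1$. For $j\ge2$, if $M_q\le N_{j-1}<M_{q+1}$, put $m_j:=q$ and $\ell_j:=\lceil N_{j-1}/q\rceil$. Let $\nu_j:=\gamma_\omega[N_{j-1},N_j]/\ell_j$. We have $\ell_j\ge(\kappa+1)m_j^2$ and $\|\sigma^r_*\nu_j-\nu_j\|\le2r/\ell_j$, so the hypotheses of Lemma \ref{sampling} hold. Let $\W$ be the resulting measure. Since $\beta(N_j)=\gamma_\omega(N_j)$, \eqref{lip} gives $\|\beta(t)-\gamma_\omega(t)\|\to0$. Hence $\W(E_\omega)=1$ and $\rho(R_T\beta,\zeta_T)\to0$.

We claim that, uniformly in $0\le s\le t\le c$,
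\begin{equation}\label{claim}
\int_{Ts}^{Tt}g_I(u)\,du\ge Th_I(\zeta_T[s,t])-o(T).
\end{equation}
Let $M_q\le T<M_{q+1}$, and consider the windows contained in $[T/q,cT]$. As $cT<M_{q+2}$, they have $m_j\le q+1$. Hence each has length at least $T/(q(q+1))$, and there are at most $cq(q+1)$ of them. For each one, \eqref{modulus} and the inequality $h_{I,m}\ge h_I$ give
\begin{align*}
\ell_jh_{I,m_j}(\nu_j)&=Th_{I,m_j}\big((R_T\gamma_\omega)[N_{j-1}/T,N_j/T]\big)\\
&\ge Th_I\big(\zeta_T[N_{j-1}/T,N_j/T]\big)-Tq^{-3}.
\end{align*}
Sum over those of these windows which lie in $[Ts,Tt]$. The errors total $O(T/q)$, and the part of $[Ts,Tt]$ left uncovered has length $o(T)$. Since $h_I$ is additive and bounded by a multiple of the mass, \eqref{claim} follows.

Lemmas \ref{balls} and \ref{sampling}(ii), together with \eqref{claim}, show that for $\W$-almost every $\xi$,
\[
-\frac1T\log\Pi_*\W\big(B(\Pi\xi,e^{-T})\big)\ge F(\zeta_T)-o(1).
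\]
Every $\zeta_T$ lies in $L$, and $\zeta_T=\gamma^*$ infinitely often. So at $\Pi\xi$ the lower local dimension of $\Pi_*\W$ is at least $\inf_LF$, and the upper local dimension is at least $F(\gamma^*)$. Take a compact subset of $E_\omega$ of positive measure on which these bounds hold. The mass distribution principles for Hausdorff and packing dimension \cite[Proposition 2.3]{Fa}, applied to its image, complete the proof.
\end{proof}

This gives both lower bounds in Theorem \ref{symbprinciple}.

\section{Proof of the upper bound}\label{upper}

\begin{lemma}\label{words}
Let $p$ be a strictly positive probability vector on $\eta_I(\D)^m$, and let $\psi(\omega):=-\frac1m\log p(\eta_I(\omega|m))$. The sequences $\omega$ with $\sum_{r<n}\psi(\sigma^r\omega)\le y$ produce at most $m(\#\D)^{2m}e^y$ different words $\eta_I(\omega|n)$.
\end{lemma}

\begin{proof}
For some $0\le r_0<m$, the terms with $r\equiv r_0\pmod m$ sum to at most $y/m$. Cut $\eta_I(\omega|n)$ into consecutive words of length $m$, starting at position $r_0+1$. Fewer than $2m$ letters are left over. As $\psi\ge0$, the product of the $p$-weights of these words is at least $e^{-y}$. For each $r_0$, at most $e^y$ strings have this property.
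\end{proof}

\begin{lemma}\label{count}
Let $\gamma\in\K$ and $s>F(\gamma)$. Then $\gamma$ has an open neighbourhood $U$ in $\K^*$ such that, for all large $T\in\N$,
\begin{equation}\label{cubes}
\#\{Q_T(\omega):R_T\gamma_\omega\in U\}\le e^{sT}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau_k$ and $I_k$ be associated with $\gamma$, and let $\eps>0$. For each $k$ there is a function $\psi_k$ as in Lemma \ref{words}, with $I=I_k$, such that
\[
\int\psi_k\,d\gamma[\tau_{k-1},\tau_k]<y_k:=h_{I_k}(\gamma[\tau_{k-1},\tau_k])+\eps.
\]
This is trivial if $\tau_{k-1}=\tau_k$. Otherwise take $m$ large, and take $p$ close to the distribution of $\eta_{I_k}(\omega|m)$ under the normalisation of $\gamma[\tau_{k-1},\tau_k]$.

Let $U$ consist of the curves $\gamma'$ such that $|t_i(\gamma')-t_i(\gamma)|<\eps/2$ for all $i$ and $\int\psi_k\,d\gamma'[\tau_{k-1},\tau_k]<y_k$ for all $k$. Suppose that $T$ is large and $R_T\gamma_\omega\in U$. By \eqref{stop}, $n_i(\omega,T)\le T(t_i(\gamma)+\eps)$. Hence $Q_T(\omega)$ is determined by the words
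\[
(\eta_{I_k}(\omega_j))_{T\tau_{k-1}<j\le T\tau_k}\quad\text{and}\quad(\omega_j)_{T\tau_k<j\le T(\tau_k+\eps)},\qquad1\le k\le d.
\]
The Birkhoff sum of $\psi_k$ along the first of these words is at most $Ty_k+O(1)$. By Lemma \ref{words}, the number of cubes is therefore at most
\[
\exp\big(T(F(\gamma)+d\eps+d\eps\log\#\D)+O(1)\big).
\]
For small $\eps$ this gives \eqref{cubes}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{symbprinciple}]
Fix $s$. By Lemma \ref{count} and the Lindel\"of property, $\{\gamma\in\K:F(\gamma)<s\}$ is covered by countably many open sets $U_1,U_2,\dots$, each satisfying \eqref{cubes} for large $T$.

Suppose that $\inf_{L(\omega)}F<s$ for every $\omega\in E$. Then each $\omega\in E$ belongs to one of the sets
\[
\{\omega:R_T\gamma_\omega\in U_l\text{ for infinitely many }T\in\N\}.
\]
For every large $T_0$, the image of such a set is covered by a family containing at most $e^{sT}$ boxes of each level $T\ge T_0$. Since $\sum_Te^{sT}e^{-s'T}<\infty$ for $s'>s$, this image has Hausdorff dimension at most $s$. Hence $\dH\Pi E\le s$.

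Suppose instead that $\max_{L(\omega)}F<s$ for every $\omega\in E$. As $L(\omega)$ is compact, each $\omega\in E$ belongs to one of the sets
\[
\{\omega:R_T\gamma_\omega\in U_1\cup\dots\cup U_l\text{ for all integers }T\ge l\}.
\]
By \eqref{cubes}, the image of each has upper box dimension at most $s$. Packing dimension is countably stable and is at most upper box dimension, so $\dP\Pi E\le s$.
\end{proof}

\section{The limit sets and the dimension formulas}\label{limits}

The next lemma is an analogue of Bowen's description of abstract $\omega$-limit sets \cite{Bo2}.

\begin{lemma}\label{realise}
Let $(Z,f)$ be $(\Sigma,\sigma)$ or a topological factor of it, such as a Sierpi\'nski sponge. A set $L\subseteq\K$ equals $L(x)$ for some $x\in Z$ if and only if it is chain transitive.
\end{lemma}

\begin{proof}
Let $\gamma,\gamma'\in L(x)$ and $0<\eps<1$. Follow the orbit $R_T\gamma_x$ from a late time at which it is close to $\gamma$ to a much later time at which it is close to $\gamma'$. Do so in steps which multiply $T$ by a factor in $[\eps^{-1},\eps^{-2}]$. Replace the first and last points by $\gamma$ and $\gamma'$, and the others by nearest points of $L(x)$. By uniform continuity of the flow this gives the required chain.

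Conversely, let $L$ be chain transitive. By joining finer and finer chains we obtain $\gamma_j\in L$ and $T_j\ge2$, for $j\ge0$, such that $T_j\to\infty$, $\rho(R_{T_j}\gamma_j,\gamma_{j+1})\to0$, and $(\gamma_j)$ accumulates at every point of $L$. Put $P_0:=1$, $P_{j+1}:=T_jP_j$ and $\beta_j:=R_{1/P_j}\gamma_j$. For every $K>1$,
\begin{equation}\label{join}
\sup_{P_j/K\le t\le KP_j}\|\beta_{j-1}(t)-\beta_j(t)\|\to0.
\end{equation}
Define $\zeta\in\K$ by $\zeta=\beta_0$ on $(0,1]$ and $\zeta[s,t]=\beta_j[s,t]$ for $P_j\le s\le t\le P_{j+1}$. For $t\in[P_j,P_{j+1}]$,
\[
\zeta(t)-\beta_j(t)=\sum_{l=1}^j\frac{P_l}t\big(\beta_{l-1}(P_l)-\beta_l(P_l)\big).
\]
Since $P_l/t\le2^{l-j}$, this tends to zero as $j\to\infty$, uniformly in such $t$. By \eqref{join} the same is true on $[P_j/K,KP_{j+1}]$, for every $K$. Thus $\rho(R_T\zeta,R_T\beta_j)\to0$ uniformly for $T\in[P_j,P_{j+1}]$. As $R_T\beta_j\in L$ and $R_{P_j}\beta_j=\gamma_j$, the set of accumulation points of $R_T\zeta$ is exactly $L$.

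Now apply Lemma \ref{sampling} with $N_j=(\kappa+1)j^3$, $m_j=j$, and $\nu_j$ an invariant lift to $\Sigma$ of $\zeta[N_{j-1},N_j]/\ell_j$. Part (i) and \eqref{lip} give $x\in Z$ with $\|\gamma_x(t)-\zeta(t)\|\to0$. Then $L(x)=L$.
\end{proof}

Constant curves are fixed by the flow. Hence the constant curves with values in a continuum form a chain transitive set. Also, if $C\subseteq\Xi(\M(\Lambda,f))$ is a continuum, then so is $\Xi^{-1}C$, since it is compact and maps onto $C$ with convex fibres.

\begin{proof}[Proof of Theorem \ref{packing}]
The sets $X(A)$ and $Y(A)$ are unions of $\sim$-classes. If $x\in Y(A)$, then $L(x)\subseteq\K(A)$ by \eqref{V}. Theorem \ref{principle} gives
\[
\dP X(A)\le\dP Y(A)\le\sup_{\K(A)}F.
\]

Let $\gamma\in\K(A)$. We may make $\gamma$ constant on $(0,t_1]$ and on $[t_d,\infty)$ without affecting admissibility or the value of $F$. Its range is then a continuum $A_0\subseteq A$. Let $A'$ be any continuum of invariant measures containing $A_0$. Let $L$ consist of the constant curves in $A'$ and the curves $R_T\gamma$, $T>0$. Since $R_T\gamma$ converges to constant curves in $A'$ both as $T\to0$ and as $T\to\infty$, the set $L$ is compact and chain transitive. By Lemma \ref{realise}, $L=L(x)$ for some $x$, and $x\in X(A')$ by \eqref{V}. Hence $\dP X(A')\ge F(\gamma)$. Taking $A'=A_0$ gives the lower bound for $Y(A)$. When $A$ is a continuum, taking $A'=A$ gives the lower bound for $X(A)$.

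Now let $A$ be convex. If $\gamma\in\K(A)$, the measures $\mu_k=\gamma(t_k)$ satisfy the constraints in \eqref{convexP}. Conversely, given such measures, interpolate $t\gamma(t)$ linearly between the values $t_k\mu_k$, and keep $\gamma$ constant before $t_1$ and after $t_d$. The resulting curve lies in $\K(A)$, which proves \eqref{convexP}.

For any $\nu_1,\dots,\nu_d\in A$ we may take $t_k\mu_k=\sum_{l\le k}(t_l-t_{l-1})\nu_l$. By \eqref{Finc}, the supremum is therefore at least $\Delta(A)$. If $A$ is the intersection of $\M(\Lambda,f)$ with an affine subspace, then $\gamma[t_{k-1},t_k]/(t_k-t_{k-1})\in A$ for every $\gamma\in\K(A)$, and \eqref{Finc} gives equality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{birkhoff}]
Let $A:=\{\mu:\int\varphi\,d\mu\in C\}$. This is a continuum and $X(A)\subseteq E_\varphi(C)\subseteq Y(A)$, so $\dP E_\varphi(C)=\sup_{\K(A)}F$. Each $H^k$ is concave and upper semicontinuous, because $h^k$ is affine and upper semicontinuous.

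Given $\gamma\in\K(A)$, put $z(t):=\int\varphi\,d\gamma[0,t]$ and $y_k(t):=h^k(\gamma[0,t])$. These functions are Lipschitz, $z$ satisfies the stated constraints, and
\[
\frac{y_k(t)-y_k(s)}{t-s}\le H^k\Big(\frac{z(t)-z(s)}{t-s}\Big)\qquad(s<t).
\]
So $y_k'\le H^k(z')$ almost everywhere, and $F(\gamma)\le\sum_k\int_{t_{k-1}}^{t_k}H^k(z')$.

Conversely, given $z$, take a finite partition of $[0,t_d]$ containing the points $t_k$. On each of its intervals $[s,t]\subseteq[t_{k-1},t_k]$, let $u\mapsto\gamma[0,u]$ be linear, with derivative a measure attaining $H^k((z(t)-z(s))/(t-s))$. Keep $\gamma$ constant after $t_d$. Jensen's inequality gives $F(\gamma)\ge\sum_k\int_{t_{k-1}}^{t_k}H^k(z')$. Let the mesh tend to zero and pass to a limit curve. It satisfies $\int\varphi\,d\gamma[0,t]=z(t)$ for $t\le t_d$, so it lies in $\K(A)$. It obeys the same inequality, since $F$ is upper semicontinuous.

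If $C$ is convex, we may replace $z$ by its linear interpolation at the points $t_k$. This preserves the constraints and, by Jensen's inequality, does not decrease the integrals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hausdorff}]
Part (i) follows from Theorem \ref{principle}, Lemma \ref{realise} and \eqref{V}.

(ii) Let $L$ be as in (i), and let $\alpha\in C$. Then $L$ contains the whole orbit of some $\gamma\in\K(\Xi^{-1}C)$ with $\Xi(\gamma(1))=\alpha$. Hence $\inf_LF\le G_C(\alpha)$, which gives the upper bound.

For the lower bound, let $s<\inf_CG_C$ and put
\[
L:=\{\gamma\in\K(\Xi^{-1}C):F(R_T\gamma)\ge s\text{ for all }T>0\}.
\]
This set is invariant, and $\{\Xi(\gamma(1)):\gamma\in L\}=C$. It is compact and convex, since $F$ is upper semicontinuous and affine. Given $\gamma,\gamma'\in L$ and $T>1$, the curves
\[
\gamma_j:=\Big(1-\frac jn\Big)R_{T^j}\gamma+\frac jnR_{T^{j-n}}\gamma'\qquad(0\le j\le n)
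\]
lie in $L$, lead from $\gamma$ to $\gamma'$, and satisfy $\rho(R_T\gamma_j,\gamma_{j+1})\le1/n$. So $L$ is chain transitive, and (i) gives $\dH E_\Xi(C)\ge s$.

(iii) When $d=2$,
\[
\inf_{T>0}F(R_T\gamma)=\inf_{t>0}\big(D_1(\gamma(\theta t))+D_2(\gamma(t))\big).
\]
Taking $\mu_n=\gamma(\theta^{-n})$ shows that $G_C(\alpha)$ is at most the stated supremum. Conversely, given $(\mu_n)$, put $\gamma(\theta^{-n}):=\mu_n$ and interpolate $t\gamma(t)$ linearly. The resulting curve is admissible. For $\theta^{-n}\le t\le\theta^{-n-1}$, the pair $(\gamma(\theta t),\gamma(t))$ is a convex combination of $(\mu_{n-1},\mu_n)$ and $(\mu_n,\mu_{n+1})$. Since $C$ is convex and $D_1,D_2$ are affine, the reverse inequality follows.
\end{proof}

The next corollary shows which parts of the conformal theory persist.

\begin{corollary}\label{rigid}
Let $\Lambda$ be a Sierpi\'nski sponge.
\begin{enumerate}
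\item[(i)] For every non-empty $A\subseteq\M(\Lambda,f)$ we have $\dH Y(A)=\sup_AD$.
\item[(ii)] If $A$ is a continuum of ergodic measures, then \eqref{conformal} holds.
\item[(iii)] For every continuum $C\subseteq A(\varphi)$ we have
\[
\dH E_\varphi(C)\ge\inf_{\alpha\in C}\dH E_\varphi(\alpha).
\]
If $C$ contains no non-constant Lipschitz path, then equality holds, and $\dP E_\varphi(C)=\sup_{\alpha\in C}\dP E_\varphi(\alpha)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Average $F(R_T\gamma)=\sum_kD_k(\gamma(Tt_k))$ over $T\in[1,M]$ with respect to $dT/T$, and let $M\to\infty$. As the $D_k$ are bounded, we obtain
\begin{equation}\label{average}
\inf_{T>0}F(R_T\gamma)\le\sup_{t>0}D(\gamma(t)).
\end{equation}
On the constant curve $\mu$, the value of $F$ is $D(\mu)$. Thus (i) follows from Theorem \ref{principle} and Lemma \ref{realise}.

For an admissible curve, $\gamma(s)\ll\gamma(t)$ when $s<t$. So an admissible curve of ergodic measures is constant, and (ii) follows from Theorems \ref{packing} and \ref{hausdorff}(i).

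For (iii), let $s$ be the infimum. By Theorem \ref{known}, the compact set $\{\mu:\int\varphi\,d\mu\in C,\ D(\mu)\ge s\}$ maps onto $C$ with convex fibres. It is therefore a continuum, and its constant curves give the inequality by Theorem \ref{hausdorff}(i). For any admissible curve, $t\mapsto\int\varphi\,d\gamma(t)$ is locally Lipschitz. Under the extra hypothesis this path is constant whenever it lies in $C$. The two equalities now follow from \eqref{average} and Theorems \ref{known}, \ref{packing} and \ref{hausdorff}(i).
\end{proof}

\section{Examples}\label{examples}

Throughout this section $d=2$. Our first example uses the carpet and potential of \cite[Example 1]{Re1}. It shows that $\Delta(A)$ can be too small for convex $A$.

\begin{example}\label{ex1}
Let $a_1=3$, $a_2=2$ and $\D=\{(0,0),(1,1),(2,0)\}$. Let $\varphi$ be the indicator function of the piece of $\Lambda$ with first digit $(1,1)$. Put $b:=\theta/3+(1-\theta)/2$, $C:=[1/3,b]$ and $A:=\{\mu:\int\varphi\,d\mu\in C\}$. Then
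\[
\dP X(A)=\dP E_\varphi(C)=2-\theta>\Delta(A).
\]
\end{example}

\begin{proof}
This piece could meet the other two only where $x_1\in\{1/3,2/3\}$. There it has $x_2=1/2$, while they have $x_2=0$. So $\varphi$ is continuous. Among measures with given digit frequencies, the Bernoulli measure maximises both entropies. Hence
\[
H^2(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha),\qquad H^1(\alpha)=H^2(\alpha)+(1-\alpha)\log2.
\]
Their maxima are $H^1(1/3)=\log3$ and $H^2(1/2)=\log2$. The choice $\alpha_1=1/3$, $\alpha_2=1/2$ is allowed in Corollary \ref{birkhoff}, so the dimension is $2-\theta$. On the other hand, $b<1/2$ and $\Delta(A)=1+(1-\theta)H^2(b)/\log2<2-\theta$.
\end{proof}

In the next three examples $\Lambda=\T^2$. We write $\lambda$ for Lebesgue measure on $\T$ and $\delta$ for the point mass at $0$. Without convexity, $\Delta(A)$ can also be too large.

\begin{example}\label{ex2}
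Suppose that $\theta\le c<1/2$. Let $A$ consist of the measures
\[
u\,(\lambda\times\delta)+v\,(\delta\times\lambda)+(1-u-v)\,(\delta\times\delta)
\]
with $(u,v)$ on the broken line from $(1,0)$ through $(c,c)$ to $(0,1)$. Then
\[
\sup_AD=1<\dP X(A)=2-\theta\,\frac{1-c}c<2-\theta=\Delta(A).
\]
\end{example}

\begin{proof}
Here $h^1=u\log a_1+v\log a_2$ and $h^2=v\log a_2$, so $D_1=u$ and $D_2=v$. This gives the two outer values. Let $\gamma\in\K(A)$, and let $\gamma(t_k)$ have coordinates $(u_k,v_k)$. Then $F(\gamma)=u_1+v_2$ and $u_2\ge\theta u_1$. If $\gamma(t_2)$ is on the first leg, then $F(\gamma)\le1+c$. Otherwise $v_2=1-u_2(1-c)/c$, and $F(\gamma)\le1+u_1(1-\theta(1-c)/c)$. Both bounds are at most $2-\theta(1-c)/c$.

This value is attained by the curve in $A$ with $u(t)=\min\{1,t_1/t\}$. That curve is admissible: $tu$ and $v$ are non-decreasing, while $1-u-v$ increases on the first leg and is proportional to $u$ on the second.
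\end{proof}

\begin{example}\label{ex3}
Let $m_u:=u\,(\lambda\times\lambda)+(1-u)\,(\delta\times\delta)$ and $A:=\{m_u:p\le u\le q\}$, where $0<p<q<1$. Then
\[
\dH X(A)=p+\min\{q,\ p/\theta,\ 1-\theta+\theta p\}>2p=\inf_AD.
\]
\end{example}

\begin{proof}
Let $r$ denote the minimum. We have $D_1(m_u)=D_2(m_u)=u$, and $\theta m_u\le m_{u'}$ if and only if $\theta u\le u'\le1-\theta+\theta u$. Apply Theorem \ref{hausdorff}(iii) with $\mu_n=m_{u_n}$. If $u_0=p$, then $\min\{u_{-1},u_1\}\le r$, so $G_A(m_p)\le p+r$. For $u\in[p,r]$, the sequence with $u_0=u$ and $u_n=r$ for $n\ne0$ is allowed, and gives $G_A(m_u)\ge u+r$. For $u>r$, the constant sequence gives $G_A(m_u)\ge2u$.
\end{proof}

Convexity cannot be dropped from Theorem \ref{hausdorff}(ii).

\begin{example}\label{ex4}
Keep the notation of Example \ref{ex3}, and let $\delta'$ be the invariant measure on a periodic orbit other than $\{0\}$. Put
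\[
\nu_s:=(1-s)m_p+s\big(q\,(\lambda\times\lambda)+(1-q)\delta'\big),\qquad A':=A\cup\{\nu_s:0\le s\le1\}.
\]
Then $\dH X(A')=2p<\inf_{A'}G_{A'}$.
\end{example}

\begin{proof}
The curve equal to $m_{\min\{q,p/t\}}$ for $t\le1$ and to $\nu_{1-1/t}$ for $t\ge1$ is admissible. It visits every point of $A'$ except $\nu_1$. Along its orbit, $F$ is continuous, exceeds $2p$, and tends to $2q$ at both ends. As $D(\nu_1)=2q$, we get $\inf_{A'}G_{A'}>2p$.

Constant curves give $\dH X(A')\ge2p$. Suppose that $F\ge2p+\eps$, with $\eps>0$, on a set $L$ as in Theorem \ref{hausdorff}(i). Regard the parameter $s$ as a continuous function on $A'$ which vanishes on $A$. It is proportional to the weight of $\delta'$, so $t\,s(\gamma(t))$ is non-decreasing for $\gamma\in L$. If $s(\gamma(1))>0$ and $t\ge1/\theta$, then $\gamma(\theta t)$ and $\gamma(t)$ both lie on the new segment. Therefore
\[
\eps\le(q-p)\big(s(\gamma(\theta t))+s(\gamma(t))\big)\le(q-p)(1+\theta^{-1})\,s(\gamma(t)).
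\]
Hence no sufficiently fine chain can leave $\{\gamma\in L:s(\gamma(1))>0\}$. This is a non-empty proper subset of $L$, which contradicts chain transitivity.
\end{proof}

Finally we show that the strict inequality of Example \ref{ex3} is the usual behaviour for potentials depending on one digit. A \emph{row} is a non-empty set consisting of all digits $(i,j)\in\D$ with a given $j$.

\begin{prop}\label{typical}
Let $\Lambda$ be a carpet whose first-level pieces are disjoint and whose rows do not all have the same size. Let $\varphi:\Lambda\to\R$ depend only on the first digit, and be non-constant on some row. Then there is a finite set $\mathcal E$ such that
\[
\dH E_\varphi(C)>\inf_{\alpha\in C}\dH E_\varphi(\alpha)
\]
for every non-degenerate closed interval $C\subseteq A(\varphi)$ with endpoints outside $\mathcal E$.
\end{prop}

\begin{proof}
For a probability vector $p$ on $\D$, let $\mathbf b(p)$ be its Bernoulli measure. Write $D_k(p):=D_k(\mathbf b(p))$, $\varphi(p):=\sum p_{ij}\varphi_{ij}$ and $p_j:=\sum_ip_{ij}$. Then
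\[
D_1(p)=-t_1\sum_{i,j}p_{ij}\log(p_{ij}/p_j),\qquad D_2(p)=-t_2\sum_jp_j\log p_j.
\]
By Theorem \ref{known}, $\Psi(\alpha):=\dH E_\varphi(\alpha)=\max\{D(p):\varphi(p)=\alpha\}$. For $q\in\R$ let $Z_j(q):=\sum_ie^{q\varphi_{ij}}$. Maximising first within rows and then over rows shows that $D+qt_1\varphi$ has the unique maximiser
\[
p^q_{ij}=e^{q\varphi_{ij}}Z_j(q)^{\theta-1}\Big/\sum_lZ_l(q)^\theta.
\]
The continuous function $q\mapsto\varphi(p^q)$ tends to the endpoints of $A(\varphi)$ as $q\to\pm\infty$. Let $\mathcal E$ consist of these endpoints and of the values $\varphi(p^q)$ for which all the $Z_j(q)$ coincide. For rows of different sizes, $Z_j-Z_l$ is a non-zero real exponential sum, so $\mathcal E$ is finite.

Let $\alpha,\alpha'$ be the endpoints of $C$, in either order. The function $G_C$ is concave, since $F$ is affine, and constant curves give $G_C\ge\Psi$. So it suffices to prove that $G_C(\alpha)>\Psi(\alpha)$ whenever $\Psi(\alpha)\le\Psi(\alpha')$. Write $\alpha=\varphi(p)$ with $p=p^q$. Uniqueness of the maximiser gives $\Psi(\alpha')+qt_1\alpha'<\Psi(\alpha)+qt_1\alpha$, and hence $q(\alpha'-\alpha)<0$.

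Up to additive constants, the gradients of $D_1$ and $D_2$ at $p$ are $-t_1\log(p_{ij}/p_j)$ and $-t_2\log p_j$. The first is non-constant on some row, since $q\ne0$. The second is constant on each row, but is not constant, since $\alpha\notin\mathcal E$. So there is a vector $w$ with $\sum w_{ij}=0$ along which both $D_1$ and $D_2$ have derivative $1$. As $p$ is a critical point, $2+qt_1\varphi(w)=0$. Thus $\varphi(w)$ has the sign of $\alpha'-\alpha$.

Let $y_0:=0$, and $y_n:=1$ for $n\ne0$. Put $c_n:=(y_n-\theta y_{n-1})/(1-\theta)$ and, for small $\eps>0$,
\[
\mu_n:=(1-\theta)\sum_{k\ge0}\theta^k\,\mathbf b(p+\eps c_{n-k}w).
\]
Then $\theta\mu_{n-1}\le\mu_n$. Since $(1-\theta)\sum_k\theta^kc_{n-k}=y_n$, we have $\int\varphi\,d\mu_n=\alpha+\eps y_n\varphi(w)\in C$ and, uniformly in $n$,
\[
D_1(\mu_{n-1})+D_2(\mu_n)=\Psi(\alpha)+\eps(y_{n-1}+y_n)+O(\eps^2).
\]
As $y_{n-1}+y_n\ge1$, Theorem \ref{hausdorff}(iii) gives $G_C(\alpha)>\Psi(\alpha)$.
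\end{proof}

\section{Generalisations and open questions}\label{last}

The proofs of Theorems \ref{packing}--\ref{principle} and Corollary \ref{birkhoff} use the full shift only through specification. They apply unchanged when $\D^\N$ in Definition \ref{sponge} is replaced by any subshift with specification.

We can also allow non-constant Lyapunov exponents. Consider any good $C^1$ system and any subshift $\Sigma$ with specification, and define $X$, $Y$ and $E_\Xi$ in $\Sigma$. With $I_{d+1}:=\emptyset$, summation by parts turns \eqref{Fgen} into
\[
F(\gamma)=\sum_{k=1}^d\frac{h_{I_k}(\gamma(\tau_k))-h_{I_{k+1}}(\gamma(\tau_k))}{\int\chi_{i_k}\,d\gamma(\tau_k)}.
\]
This is the Ledrappier--Young formula with each term evaluated at its own time.

\begin{theorem}\label{general}
For every non-empty $A\subseteq\M(\Sigma,\sigma)$ we have
\[
\dP\Pi Y(A)=\sup_{\K(A)}F.
\]
If $A$ is a continuum, this is also $\dP\Pi X(A)$. For every continuum $C\subseteq\Xi(\M(\Sigma,\sigma))$,
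\[
\dP\Pi E_\Xi(C)=\sup_{\K(\Xi^{-1}C)}F,\qquad\dH\Pi E_\Xi(C)=\sup_L\inf_LF,
\]
where $L$ runs over the chain transitive sets with $\{\Xi(\gamma(1)):\gamma\in L\}=C$.
\end{theorem}

\begin{proof}
Repeat the first two paragraphs of the proof of Theorem \ref{packing}, using Theorem \ref{symbprinciple}. The curve $\gamma$ is now made constant on $(0,\tau_1]$ and on $[\tau_d,\infty)$, which changes neither the $t_i(\gamma)$ nor $F(\gamma)$. The packing formula for $E_\Xi(C)$ follows because this set lies between $X(\Xi^{-1}C)$ and $Y(\Xi^{-1}C)$. The Hausdorff formula follows from Theorem \ref{symbprinciple}, Lemma \ref{realise} and \eqref{V}.
\end{proof}

The simplifications for convex sets rely on $F$ being affine, and we do not claim them in this generality. Our proofs also depend on the product structure and on Definition \ref{good}. We do not know what should replace $F$ for sponges whose projections have non-trivial overlaps, or for self-affine sets whose linear parts are not diagonal.

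\end{document}
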